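# A short proof of Shchigolev's rectangular branching criterion for $\mathrm{GL}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shchigolev determined when the irreducible $\mathrm{GL}_n$-module $L(\lambda)$ in characteristic $p$ contains a nonzero $\mathrm{GL}_{n-1}$-high weight vector of weight $\lambda-d(\varepsilon_i-\varepsilon_n)$, for $1\le d<p$. We reprove his theorem in full, without lowering operators. The vector exists exactly when one linear map is invertible. After a one-parameter deformation, the poles of the inverse are detected by certain diagonal matrix entries, each of which is an explicit ratio of products of linear factors. Counting the factors that vanish gives the criterion.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $p>0$. Let $L(\lambda)$ be the irreducible rational $\mathrm{GL}_n(K)$-module of highest weight $\lambda=(\lambda_1\ge\dots\ge\lambda_n)\in\mathbb Z^n$. Embed $\mathrm{GL}_{n-1}$ in the upper left corner. A weight vector is a *$\mathrm{GL}_{n-1}$-high weight vector* if it is fixed by the upper unitriangular matrices of $\mathrm{GL}_{n-1}$. We write $\varepsilon_t$ for the $t$-th unit vector.

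Order $\mathbb Z^2$ by putting $(t,h)\prec(t',h')$ if $t<t'$ and $h<h'$. We call $t$ the *column* and $h$ the *height* of $(t,h)$. An *antichain* is a set of pairwise incomparable points. A map $\varphi$ between subsets of $\mathbb Z^2$ is *strictly decreasing* if $\varphi(q)\prec q$ for all $q$.

Fix $1\le i<n$ and $1\le d<p$, and put
$$
X=\{(t,h):\ i<t\le n,\ \ 0\le h\le d,\ \ t-i+\lambda_i-\lambda_t\equiv h \pmod p\}.
$$
Let $X_0$ be the set of points of $X$ of height $0$. Put $Y=X\setminus X_0$ and $C=X_0\setminus\{(n,0)\}$.

**Theorem.** *The following are equivalent.*

- **(A)** *$L(\lambda)$ contains a nonzero $\mathrm{GL}_{n-1}$-high weight vector of weight $\lambda-d(\varepsilon_i-\varepsilon_n)$.*
- **(B)** *Every antichain in $Y$ admits a strictly decreasing injection into $C$.*
- **(W)** *Every antichain in $X$ has at most $|X_0|$ points.*

The equivalence of (A) and (B) is the main theorem of Shchigolev [8, Theorem 1.1]. His sets $\mathfrak Y^\lambda_d(i,n)$ and $\mathfrak C^\lambda(i,n)\times\{0\}$ are our $Y$ and $C$.

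**Previous work.** The case $d=1$ is Kleshchev's criterion [5]. It was proved with lowering operators, which build on those of Carter and Lusztig [2]. Brundan [1] proved a quantum version. Shchigolev generalized Kleshchev's operators in [7] and then settled all $d<p$ in [8].

The proof in [8] is the only one for general $d$ that I know of. It constructs lowering operators indexed by subsets of the plane and by multisets, and proves their integrality in an auxiliary algebra of formal operators. It then computes the action of the raising operators on them, and treats the two implications separately.

**What is new.** The contribution of this paper is the proof. It constructs no lowering operators, gives both implications at once, and does not assume the case $d=1$. It quotes only the three textbook facts in §2.1 and the Poincaré–Birkhoff–Witt theorem. The main point is to work with the Levi subgroup that omits the index $i$, rather than the index $n$. This turns (A) into the invertibility of a single map (Lemma 1). The only substantial calculation left is the recursion (4) below.

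**Borrowed ideas.** Our map $\Theta$ is a version of the deformed contravariant form on an induced module, as studied by Jantzen [3]. Protsak [6, §§2–4] found minimal polynomials of simple highest weight modules over $\mathbb C$ by reading the poles of a resolvent from its highest weight matrix coefficients, and suggested that the method should extend. For $d=1$, our Lemmas 2 and 3 are analogues of his argument. Polynomial modules similar to our $M$ were studied in characteristic $0$ by Zhao and Xu [10]. The word "snake" is taken from [8].

## 2. Set-up

### 2.1. Standard facts

Let $E_{st}$ be the matrix units. For $s\ne t$, let $E_{st}^{(k)}$ be the divided powers. Thus the matrix $1+cE_{st}$ acts on a rational module as $\sum_k c^kE_{st}^{(k)}$, and $E_{st}^{(k)}=E_{st}^k/k!$ for $k<p$. Let $v$ be a highest weight vector of $L(\lambda)$.

- **(F1)** All weights of $L(\lambda)$ are $\le\lambda$, and the $\lambda$-weight space is $Kv$. Every nonzero subspace stable under the upper unitriangular group contains $v$. See [4, II.2.2–2.4].
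- **(F2)** $L(\lambda)$ is spanned by the vectors $\prod_{s<t}E_{ts}^{(k_{ts})}v$, with the factors in any fixed order. See [4, II.1.12].
- **(F3)** Let $0\le j<n$. The sum of the weight spaces whose weights agree with $\lambda$ in the first $j$ places is the irreducible module $L(\lambda_{j+1},\dots,\lambda_n)$ for the lower right $\mathrm{GL}_{n-j}$. See [9] or [4, II.2.11].

### 2.2. Notation

The weight space in (A) lies in the subspace (F3) with $j=i-1$. It is fixed by every $1+cE_{st}$ with $s<i$ and $s<t$, because all weights are $\le\lambda$. So we may discard the first $i-1$ indices.

We renumber the remaining indices $i,\dots,n$ as $0,\dots,m$. From now on $G=\mathrm{GL}_{m+1}(K)$, $\lambda=(\lambda_0,\dots,\lambda_m)$, $L=L(\lambda)$, and
$$
X=\{(t,h):\ 1\le t\le m,\ \ 0\le h\le d,\ \ t+\lambda_0-\lambda_t\equiv h\pmod p\}.
$$
Condition (A) asks for a nonzero vector of weight $\lambda-d(\varepsilon_0-\varepsilon_m)$ fixed by $U^\circ$, the upper unitriangular group on the indices $0,\dots,m-1$.

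Let $H\subset G$ be the general linear group on the indices $1,\dots,m$, and let $U_H$ be its upper unitriangular subgroup. Write $L=\bigoplus_{k\ge0}L_k$, where $L_k$ is the sum of the weight spaces whose weights have $0$-th entry $\lambda_0-k$. Each $L_k$ is $H$-stable. By (F3), $V=L_0$ is an irreducible $H$-module with highest weight $\lambda'=(\lambda_1,\dots,\lambda_m)$ and highest weight vector $v$.

Let $P=K[y_1,\dots,y_m]$, with homogeneous components $P_k$, and put $\partial_t=\partial/\partial y_t$. For $a\in\mathbb Z_{\ge0}^m$, write $y^a=\prod_t y_t^{a_t}$ and $|a|=\sum_t a_t$. Put
$$
M=P\otimes V,\qquad M_k=P_k\otimes V,
$$
and omit $\otimes$ when writing elements. We view $f\in M$ as a polynomial map from row vectors $\eta\in K^m$ to $V$. The group $H$ acts by
$$
(gf)(\eta)=g\bigl(f(\eta g)\bigr).
$$
The corresponding action of $E_{st}\in\operatorname{Lie}H$ is $y_s\partial_t+\bar E_{st}$, where $\bar E_{st}$ acts on the factor $V$ alone. We shall use twice that
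$$
y_m^dv\ \text{ generates the $H$-module } M_d. \tag{1}
$$
Indeed, the $E_{sm}$ with $1\le s<m$ act on $P_dv$ as $y_s\partial_m$. Since $d<p$, they produce all of $P_dv$ from $y_m^dv$. Moreover $g(P_dv)=P_d\otimes gv$ for $g\in H$, and the vectors $gv$ span $V$.

### 2.3. The map $\Theta$

Let $u$ be an indeterminate, and write $V[u]=V\otimes K[u]$, and similarly for other spaces. Let $\mathfrak g=\operatorname{Lie}G$, and let $\mathfrak p$ be the subalgebra spanned by $\operatorname{Lie}H$ and $E_{00},E_{01},\dots,E_{0m}$. Extend the action of $\operatorname{Lie}H$ on $V[u]$ to $\mathfrak p$ by letting $E_{00}$ act as $\lambda_0+u$ and $E_{01},\dots,E_{0m}$ as $0$.

The Poincaré–Birkhoff–Witt theorem identifies the induced module $\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak p)}V[u]$ with $M[u]$, so that $E_{t0}$ acts as multiplication by $y_t$ for $t\ge1$. The action of $g\in H$ by $\operatorname{Ad}(g)\otimes g$ is the one defined above. For $1\le s,t\le m$ we have
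$$
E_{st}=y_s\partial_t+\bar E_{st},\qquad
E_{0t}\big|_{M_{k+1}[u]}=(\lambda_0+u-k)\,\partial_t-\sum_{s=1}^m\partial_s\bar E_{st}. \tag{2}
$$
The first formula follows from $[E_{st},E_{r0}]=\delta_{tr}E_{s0}$. For the second, note that $E_{00}$ acts on $M_k[u]$ as $\lambda_0+u-k$. So on $M_k[u]$ the relation $[E_{0t},E_{r0}]=\delta_{tr}E_{00}-E_{rt}$ reads
$$
E_{0t}\,y_r=y_r(E_{0t}-\partial_t)+\delta_{tr}(\lambda_0+u-k)-\bar E_{rt},
$$
and the formula follows by induction on $k$.

Put $E(\eta)=\sum_{t=1}^m\eta_tE_{0t}$. For $0\le k\le d$, define a $K[u]$-linear endomorphism $\Theta$ of $M_k[u]$ by
$$
(\Theta w)(\eta)=\frac1{k!}\,E(\eta)^kw\ \in\ M_0[u]=V[u].
$$
It has three properties.

- $\Theta$ commutes with $H$, because $E(\eta)g=gE(\eta g)$ for $g\in H$. Hence it preserves $H$-weights and commutes with $E_{st}$ for $s,t\ge1$.
- $\Theta E_{0t}=\partial_t\Theta$ for $t\ge1$. This follows by differentiating with respect to $\eta_t$, since $E_{01},\dots,E_{0m}$ commute.
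- $\Theta$ is invertible over $K(u)$. Indeed, by (2), $(\Theta w)(\eta)$ has degree at most $k$ in $u$ for $w\in M_k$, and its coefficient of $u^k$ is $\frac1{k!}(\sum_t\eta_t\partial_t)^kw=w(\eta)$. So $\det\Theta$ is a monic polynomial.

Let $\Theta_0$ be the endomorphism of $M_d$ obtained from $\Theta$ by setting $u=0$.

## 3. Three lemmas

**Lemma 1.** *Condition (A) holds if and only if $\Theta_0$ is invertible.*

*Proof.* Let $\tau(\eta)\in G$ be the matrix $1+E(\eta)$, and let $\operatorname{pr}:L\to L_0=V$ be the projection. Define
$$
\Psi:L\to M,\qquad (\Psi w)(\eta)=\operatorname{pr}\bigl(\tau(\eta)w\bigr).
$$
We have $\tau(\eta)g=g\tau(\eta g)$ for $g\in H$, and $\tau(\eta)\tau(\xi)=\tau(\eta+\xi)$. So $\Psi$ commutes with $H$ and turns $\tau(\xi)$ into translation of the argument by $\xi$. Its kernel is therefore stable under the upper unitriangular group of $G$. Since $\Psi v\ne0$, (F1) shows that $\Psi$ is injective. For $w\in L_d$ we have $(\Psi w)(\eta)=E(\eta)^dw/d!$, so $\Psi(L_d)\subset M_d$.

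The identity map of $V$ extends to a $\mathfrak g$-homomorphism $M[u]/uM[u]\to L$. Let $\Phi:M_d\to L_d$ be its part of degree $d$. By (F2), with the factors $E_{t0}^{(k)}$ placed on the left, and because $d<p$, the map $\Phi$ is surjective. Comparing definitions gives $\Theta_0=\Psi\Phi$. Hence
$$
\operatorname{im}\Theta_0=\Psi(L_d).
$$

The group $U^\circ$ is generated by $U^\circ\cap H$ and the $\tau(\xi)$ with $\xi_m=0$. Suppose that $w$ is a vector as in (A). Then $\Psi w\in M_d$ is invariant under translation by all these $\xi$, so $\Psi w=y_m^dx$ for some nonzero $x\in V$. Comparing $H$-weights shows that $x\in Kv$.

Conversely, $y_m^dv$ has $H$-weight $\lambda'+d\varepsilon_m$ and is fixed by these translations and by $U^\circ\cap H$. As $\Psi$ is injective, any $w\in L_d$ with $\Psi w=y_m^dv$ is a vector as in (A).

Thus (A) holds if and only if $y_m^dv\in\operatorname{im}\Theta_0$. This image is an $H$-submodule of $M_d$. By (1), it contains $y_m^dv$ if and only if it is all of $M_d$. ∎

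Let $v^*:V\to K$ be the linear form that takes $v$ to $1$ and kills the other weight spaces. Put $\pi=\mathrm{id}\otimes v^*:M\to P$, and extend scalars to $K(u)$. For $|a|\le d$, let
$$
w_a=\Theta^{-1}(y^av).
$$
This vector has $H$-weight $\lambda'+a$. Therefore
$$
\pi w_a=c_a\,y^a\qquad\text{for some }c_a\in K(u).
$$

**Lemma 2.** *$\Theta_0$ is invertible if and only if no $c_a$ with $|a|=d$ has a pole at $u=0$.*

*Proof.* We work in degree $d$. If $\Theta_0$ is invertible, then $\Theta^{-1}$ is regular at $u=0$, and so are the $c_a$.

Otherwise $\Theta^{-1}$ has a pole at $u=0$, of order $r\ge1$, say. Then $R=(u^r\Theta^{-1})|_{u=0}$ is a nonzero $H$-endomorphism of $M_d$. The space $R(P_dv)$ is nonzero by (1), and it is $U_H$-stable because $P_dv$ is.

Consider the subspace of $V$ spanned by the values $f(\eta)$, for $f\in R(P_dv)$ and $\eta\in K^m$. It is nonzero, and it is $U_H$-stable because $g(f(\eta))=(gf)(\eta g^{-1})$. By (F1) applied to $V$, it contains $v$. Hence $\pi R(y^av)\ne0$ for some $a$ with $|a|=d$. But
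$$
\pi R(y^av)=(u^rc_a)|_{u=0}\;y^a,
$$
so $c_a$ has a pole at $u=0$. ∎

For $a\in\mathbb Z_{\ge0}^m$, put $b_t=a_t+\dots+a_m$ and $b_{m+1}=0$. The *snake* of $a$ is
$$
S(a)=\{(t,h):\ 1\le t\le m,\ \ b_{t+1}\le h\le b_t\}.
$$
It is a lattice path from $(1,|a|)$ to $(m,0)$ whose steps go down or to the right. Put
$$
z_t=u+t+\lambda_0-\lambda_t\in K[u]\qquad(1\le t\le m).
$$

**Lemma 3.** *For $|a|\le d$,*
$$
c_a=\frac{z_1z_2\cdots z_m}{\prod_{(t,h)\in S(a)}(z_t-h)}. \tag{3}
$$

*Proof.* We use induction on $|a|$. For $a=0$, both sides equal $1$. Suppose that (3) holds for some $a$ with $|a|=k<d$, and let $b_t$ be the numbers attached to this $a$. We prove (3) for each $\gamma_t:=c_{a+\varepsilon_t}$.

Fix $t$ and put $w=w_{a+\varepsilon_t}$. The properties of $\Theta$ give
$$
E_{0t}w=(a_t+1)\,w_a,\qquad E_{st}w=(a_t+1)\,w_{a+\varepsilon_s}\quad(1\le s<t).
$$
Consequently
$$
\pi\bar E_{st}w=
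\begin{cases}
0,& s>t,\\
\lambda_t\gamma_t\,y^{a+\varepsilon_t},& s=t,\\
(a_t+1)(\gamma_s-\gamma_t)\,y^{a+\varepsilon_s},& s<t.
\end{cases}
$$
The first two cases hold because $v^*$ reads off the highest weight component. The third follows from $\bar E_{st}=E_{st}-y_s\partial_t$.

Now apply $\pi$ to $E_{0t}w=(a_t+1)w_a$, using (2). Take the coefficient of $y^a$ and divide by $a_t+1$, which is nonzero in $K$ because $a_t+1\le d<p$. The result is
$$
c_a=(\lambda_0+u-k-\lambda_t)\gamma_t-\sum_{s=1}^{t-1}(a_s+1)(\gamma_s-\gamma_t).
$$
Since $\sum_{s=1}^{t-1}(a_s+1)=k-b_t+t-1$, this says that
$$
(z_t-b_t-1)\,\gamma_t=c_a+\sum_{s=1}^{t-1}(a_s+1)\gamma_s. \tag{4}
$$
The case $t=1$ of (4), and the difference of two consecutive cases, give
$$
\gamma_1=\frac{c_a}{z_1-(b_1+1)},\qquad
\gamma_{t+1}=\frac{z_t-b_{t+1}}{z_{t+1}-(b_{t+1}+1)}\;\gamma_t\quad(1\le t<m).
$$

The right side of (3) obeys the same two rules. Indeed, $S(a+\varepsilon_1)$ is $S(a)$ with the point $(1,b_1+1)$ added. Likewise, $S(a+\varepsilon_{t+1})$ is $S(a+\varepsilon_t)$ with the point $(t,b_{t+1})$ replaced by $(t+1,b_{t+1}+1)$. ∎

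## 4. Proof of the theorem

**(A) ⇔ (W).** For $1\le t\le m$ and $0\le h\le d$, the linear polynomial $z_t-h$ vanishes at $u=0$ exactly when $(t,h)\in X$. So the numerator of (3) vanishes to order $|X_0|$, and the denominator to order $|X\cap S(a)|$. By Lemmas 1–3, condition (A) is equivalent to
$$
|X\cap S(a)|\le|X_0|\qquad\text{for all $a$ with }|a|=d. \tag{5}
$$

Every snake is an antichain. Conversely, let $\Gamma\subset X$ be an antichain. Put $b_1=d$. For $2\le t\le m+1$, let $b_t$ be the largest height of a point of $\Gamma$ in a column $\ge t$, or $0$ if there is no such point. Then $d=b_1\ge\dots\ge b_{m+1}=0$. Every $(t,h)\in\Gamma$ satisfies $h\le b_t$ by definition, and $h\ge b_{t+1}$ because $\Gamma$ is an antichain. So $\Gamma\subset S(a)$, where $a_t=b_t-b_{t+1}$ and $|a|=d$. Hence (5) is equivalent to (W).

**(B) ⇒ (W).** Let $\Gamma\subset X$ be an antichain, and let $\varphi:\Gamma\cap Y\to C\subset X_0$ be a strictly decreasing injection. The image of $\varphi$ misses $\Gamma$, since $\Gamma$ is an antichain. Therefore $|\Gamma|=|\Gamma\cap Y|+|\Gamma\cap X_0|\le|X_0|$.

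**(W) ⇒ (B).** Let $q_1,\dots,q_r$ be the points of an antichain in $Y$, lying in columns $t_1\le\dots\le t_r$. For each $j$, the points $q_1,\dots,q_j$ together with the points of $X_0$ in columns $\ge t_j$ form an antichain in $X$. By (W), at least $j$ points of $X_0$ lie in columns $<t_j$, and these points belong to $C$. Sending $q_j$ to the $j$-th point of $X_0$ from the left therefore gives a strictly decreasing injection into $C$. ∎

## References

1. J. Brundan, *Modular branching rules and the Mullineux map for Hecke algebras of type A*, Proc. London Math. Soc. (3) **77** (1998), 551–581.
2. R. W. Carter and G. Lusztig, *On the modular representations of the general linear and symmetric groups*, Math. Z. **136** (1974), 193–242.
3. J. C. Jantzen, *Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren*, Math. Ann. **226** (1977), 53–65.
4. J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.
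5. A. S. Kleshchev, *Branching rules for modular representations of symmetric groups, II*, J. Reine Angew. Math. **459** (1995), 163–212.
6. V. Protsak, *Minimal polynomials of simple highest weight modules over classical Lie algebras*, arXiv:1311.3992.
7. V. Shchigolev, *Generalization of modular lowering operators for $\mathrm{GL}_n$*, Comm. Algebra **36** (2008); arXiv:math/0703128.
8. V. Shchigolev, *Rectangular low level case of modular branching problem for $\mathrm{GL}_n(K)$*, J. Algebra **321** (2009); arXiv:math/0703758.
9. S. D. Smith, *Irreducible modules and parabolic subgroups*, J. Algebra **75** (1982), 286–289.
10. Y. Zhao and X. Xu, *Generalized projective representations for $\mathfrak{sl}(n+1)$*, arXiv:1006.5212.
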